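# Convective ring modes of long-lived remnants of binary neutron star mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have attributed the late gravitational-wave signal of merger remnants to global modes excited by convection. Later work has argued that rotation can stabilize layers that violate the Schwarzschild criterion. We treat this question analytically, in the relativistic Cowling approximation and for an arbitrary equation of state. Suppose that the angular velocity has a nondegenerate off-center maximum $\Omega_0$. We prove that, if the Schwarzschild criterion fails on that ring, the star has discrete, exponentially growing modes for every sufficiently large azimuthal number $m$. This holds even when the Solberg–Høiland criteria are satisfied, and for this family of modes the condition is also necessary. We obtain the complex frequencies in closed form through order $m^{-1/2}$. The pattern speeds lie just below $\Omega_0$, and the frequency deficit and the growth rate add up to the redshifted buoyancy rate. For every $m$, including $m=2$, we show that a convectively driven mode must lie in an explicit band around corotation.

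## I. Introduction

The observation of GW170817 [1] made binary neutron star mergers a laboratory for dense matter. The inspiral probes the cold equation of state (EOS). A remnant that avoids prompt collapse is hot, so its gravitational waves (GWs) could also probe the thermal part. After a few tens of milliseconds such a remnant is nearly axisymmetric. It has a slowly rotating core, a shock-heated shell, and an angular velocity that peaks away from the axis [2,3].

De Pietri *et al.* [4,5] followed remnants for up to 140 ms with four EOS. At late times they found discrete $m=2$ modes with pattern speeds a little below the largest rotation rate in the star. These modes appeared together with a ring in which the Schwarzschild discriminant has the unstable sign, and were interpreted as inertial modes excited by convection. The evidence is numerical, and the criterion used is that of a nonrotating star.

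Gao *et al.* [6] included rotation through the relativistic Solberg–Høiland criteria, which go back to Seguin [7]. They concluded that rotation strongly stabilizes regions that fail the Schwarzschild test, and they found no observable inertial modes in their own simulations. However, those criteria come from a local analysis of axisymmetric perturbations, and they do not decide whether global nonaxisymmetric modes grow. Recent numerical studies of such modes start from cold stars, in differential [8] or uniform [9] rotation.

Here we solve the global problem for the modes attached to the ring of fastest rotation. We prove that a violation of the Schwarzschild criterion on that ring, however weak, produces exact growing eigenmodes of the whole star. We also prove the converse and compute the spectrum. No assumption of slow rotation, weak gravity or a particular EOS is made. The metric is held fixed, as in the criteria of [6], and the existence theorem requires large $m$. For $m=2$ we obtain frequency bounds only.

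Section II describes the equilibria and the perturbation equations. Section III contains the theorems and their proofs, and Section IV our conclusions. Three appendices give the derivation of the equations (A), the relation to earlier analytical work (B), and the specialization to the EOS of [5] (C). We set $c=G=1$.

## II. Equilibrium models and setup

The equilibrium is a perfect fluid in a stationary, axisymmetric, circular spacetime, with four-velocity $u^\alpha=u^t(t^\alpha+\Omega\phi^\alpha)$. It has energy density $\varepsilon$, pressure $p$, enthalpy density $w=\varepsilon+p$ and adiabatic sound speed $c_s$. It need not be barotropic. We define

$$
j=u^tu_\phi,\qquad R^2=g_{\phi\phi}+u_\phi^2,\qquad v=u_\phi/R,
$$

and four vectors in the meridional plane,

$$
a=-\frac{\nabla p}{w},\qquad A=\frac{\nabla\varepsilon}{w}-\frac{\nabla p}{wc_s^2},\qquad s=u^tR\,\nabla\Omega,\qquad f=\frac{(\nabla j)_\Omega}{u^tR}. \tag{1}
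$$

In the last expression $j$ is regarded as a function of the metric and of $\Omega$, and $\Omega$ is held fixed. The four vectors are the acceleration, the Schwarzschild discriminant, the shear and the Coriolis vector. In the Newtonian limit $f=2\Omega\nabla R$.

The squared buoyancy frequency is $N^2=-a\cdot A$. We also need the matrices

$$
M=f\otimes s-a\otimes A,\qquad H=M+f\otimes f. \tag{2}
$$

Both are symmetric, and the Solberg–Høiland criteria state that $H\ge0$ (Appendix A).

The star fills a bounded region, with $w=0$ on its surface. In the interior, $w$ and $c_s$ are locally bounded away from zero. The equilibrium is continuous and piecewise smooth, but $c_s$ and $A$ may jump, as they do for piecewise polytropes. We assume that $u^t$, $1/u^t$, $R$, $c_s$, $\nabla\Omega$ and the vectors (1) are bounded, and that $\sup c_s|v|<1$.

Consider adiabatic perturbations proportional to $e^{-i\omega t+im\phi}$, with $m\geq 1$ and $\gamma=\operatorname{Im}\omega>0$. The Lagrangian displacement, taken orthogonal to $u^\alpha$, has a meridional part $\xi$ and an azimuthal component $\xi_3$. Put

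$$
\Psi=\delta p/w,\qquad \sigma=u^t(\omega-m\Omega),\qquad k=m/R-v\sigma,\qquad D=\nabla+A,
$$

and let $d\mu=w\sqrt{-g}\,d^2x$ on the meridional section. The linearized equations, derived in Appendix A, are

$$
(M-\sigma^2)\xi+i\sigma\xi_3f+D\Psi=0, \tag{3}
$$

$$
-\sigma^2\xi_3-i\sigma f\cdot\xi+ik\Psi=0, \tag{4}
$$

$$
\int\left[\xi\cdot D\bar\Phi-\left(ik\xi_3+\Psi/c_s^2\right)\bar\Phi\right]d\mu=0\quad\text{for all }\Phi\in\mathcal V. \tag{5}
$$

Dot products are bilinear. The Hilbert space $\mathcal V$ consists of the functions for which $D\Phi$, $\Phi/R$ and $\Phi/c_s$ belong to $L^2(d\mu)$. Equation (5) is the continuity equation in weak form. It includes the surface condition that the flux $w\xi$ vanishes there.

A *growing mode* is a nonzero solution of (3)–(5) with $\Psi\in\mathcal V$ and $\xi,\xi_3\in L^2(d\mu)$.

For the main theorem we make two assumptions on the rotation.

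- **(R1)** The star is symmetric about the equator. The maximum $\Omega_0$ of $\Omega$ is attained at an interior equatorial point $x_0$ off the axis, and $\sup\Omega<\Omega_0$ outside every neighborhood of $x_0$. Near $x_0$ the equilibrium is smooth, $f_0=|f(x_0)|>0$, and
$$
\Omega=\Omega_0-\tfrac12\left(\Omega_1x_1^2+\Omega_2x_2^2\right)+O(|x|^3),\qquad \Omega_1,\Omega_2>0.
$$
Here $x_1$ and $x_2$ are radial and vertical normal coordinates centered at $x_0$.
- **(R2)** $\inf\,[1-j(\Omega_0-\Omega)]>0$.

Since $1-j(\Omega_0-\Omega)=-u^t(u_t+\Omega_0u_\phi)$, condition (R2) says that the fluid has positive energy in the frame rotating at $\Omega_0$. It holds, for instance, if the star lies strictly inside the light cylinder of that frame. A subscript 0 denotes a value at $x_0$.

## III. Results

### A. Spectrum of the ring modes

Define the redshifted buoyancy rate on the ring,

$$
\gamma_0=\frac{\sqrt{\max(0,-N_0^2)}}{u^t_0}. \tag{6}
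$$

**Theorem 1.** *Assume (R1) and (R2).*

*(i) Let $N_0^2<0$, and fix a pair $n=(n_1,n_2)$ of nonnegative integers. For every sufficiently large $m$ there is a growing mode with an isolated frequency*

$$
\omega_{m,n}=m\Omega_0+i\gamma_0-(1+i)\frac{\delta_n}{\sqrt m}+o(m^{-1/2}), \tag{7}
$$

*where*

$$
\delta_n=R_0\sqrt{\frac{\gamma_0}{8}}\left[(2n_1+1)\sqrt{\Omega_1}+(2n_2+1)\frac{f_0}{|N_0|}\sqrt{\Omega_2}\right]. \tag{8}
$$

*Every sequence of modes with $m\to\infty$ and $\omega=m\Omega_0+i\gamma_0+O(m^{-1/2})$ has a subsequence of the form (7).*

*(ii) Let $N_0^2$ be arbitrary. If a sequence of modes has $m\to\infty$ and $\omega-m\Omega_0\to\nu_*$ with $\operatorname{Im}\nu_*>0$, then the distance from $\nu_*$ to $(-\infty,0]$ is at most $\gamma_0$.*

We call the sequences in (ii) *ring modes*. By the theorem, ring modes exist if and only if $N_0^2<0$, and their largest limiting growth rate is exactly $\gamma_0$.

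The main difficulty in the proof is to control the rest of the star uniformly in $m$. There the flow relative to the pattern may be supersonic, and the stratification is arbitrary. We do this first and then study the neighborhood of the ring.

### B. A global estimate

Let $b=k/\sigma$ and $Q=(\sigma^2-H)^{-1}$. When $Q$ is bounded, Eqs. (3) and (4) give

$$
\xi=Q(D-bf)\Psi,\qquad \xi_3=i(b\Psi-f\cdot\xi)/\sigma .
$$

Equation (5) then becomes $P(\Psi,\Phi)=0$ for all $\Phi\in\mathcal V$, where

$$
P(\Psi,\Phi)=\int\left[Q(D-bf)\Psi\cdot(D-bf)\bar\Phi+(b^2-c_s^{-2})\Psi\bar\Phi\right]d\mu. \tag{9}
$$

Growing modes therefore correspond to the kernel of the bounded operator $P:\mathcal V\to\mathcal V^*$, which is holomorphic in $\omega$. The integrand of $P(\Psi,\Psi)$ is

$$
\mathcal P=QD\Psi\cdot D\bar\Psi-2b\,Qf\cdot\operatorname{Re}(\bar\Psi D\Psi)+\left[b^2(1+f\cdot Qf)-c_s^{-2}\right]|\Psi|^2. \tag{10}
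$$

Write $\omega=m\Omega_0+\nu$ and $\Delta=m(\Omega_0-\Omega)\ge0$, so that $\sigma=u^t(\nu+\Delta)$. We consider two regimes as $m\to\infty$.

- **(I)** $\nu\to\nu_*$, where $\operatorname{Im}\nu_*>0$ and $|\nu_*+\Delta|>\gamma_0$ for all $\Delta\ge0$.
- **(II)** $\gamma_0>0$ and $\nu=i\gamma_0+\Lambda/\sqrt m$, with $\Lambda$ in a fixed bounded set. Here we put $\nu_*=i\gamma_0$.

We fix the unit of time, set $\beta=m/R$, and define

$$
\|\Psi\|_m^2=\int\frac{|D\Psi|^2+\beta^2\left[\min(\Delta,1)+m^{-1/2}\right]|\Psi|^2}{(1+\Delta)^3}\,d\mu. \tag{11}
$$

Positive constants $c$ and $C$ are independent of $m$ and may change from line to line.

**Lemma.** *For large $m$, the matrix $Q$ is bounded, and there is a Lipschitz function $\chi$ with $|\chi|\le C$ such that, for all $\Psi\in\mathcal V$,*

$$
\operatorname{Re}P(\Psi,\bar\chi\Psi)\ge c\|\Psi\|_m^2\qquad\text{in regime (I)}, \tag{12}
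$$

$$
\operatorname{Re}P(\Psi,\bar\chi\Psi)\ge c\|\Psi\|_m^2-Cm^{3/2}\int_{\Delta\le C/\sqrt m}|\Psi|^2d\mu\qquad\text{in regime (II)}. \tag{13}
$$

*Proof. Step 1: the region $\Delta\ge L$, for a large constant $L$.* We write $\asymp$ when a ratio lies between two positive constants independent of $m$ and $L$. In this region $\operatorname{Re}\sigma\asymp\Delta$ and $\operatorname{Im}\sigma\asymp1$. Since $H$ is real, symmetric and bounded, $|Q|\le C\Delta^{-2}$, and the eigenvalues of $-\operatorname{Im}Q$ are $\asymp\Delta^{-3}$.

Using $b=\beta/\sigma-v$ and $j=u^tRv$, we find

$$
\operatorname{Re}b=\frac{\beta\operatorname{Re}\sigma}{|\sigma|^2}\left[1-j(\Omega_0-\Omega)+O(m^{-1})\right],\qquad \operatorname{Im}b=-\frac{\beta\operatorname{Im}\sigma}{|\sigma|^2}.
$$

By (R2), $\operatorname{Re}b\asymp\beta\Delta^{-1}$, while $-\operatorname{Im}b\asymp\beta\Delta^{-2}$. Hence

$$
-\operatorname{Im}(b^2)\asymp\beta^2\Delta^{-3},\qquad |\operatorname{Im}(bQ)|\le C\beta\Delta^{-4},\qquad |\operatorname{Im}(b^2Q)|\le C\beta^2\Delta^{-5}.
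$$

The term $c_s^{-2}|\Psi|^2$ in (10) is real. The terms containing $f$ contribute to $\operatorname{Im}\mathcal P$ at relative order $1/L$. We can therefore fix $L$ so that

$$
-\operatorname{Im}\mathcal P\ge c\,\Delta^{-3}\left(|D\Psi|^2+\beta^2|\Psi|^2\right)\qquad(\Delta\ge L). \tag{14}
$$

*Step 2: the region $Z=\{\Delta\le2L\}$.* By (R1), $|x|\le Cm^{-1/2}$ and $|\nabla\Delta|\le Cm^{1/2}$ on $Z$. At $x_0$ we have $s=0$, and $a$, $A$ and $f$ are radial. Thus

$$
H(x_0)=\operatorname{diag}(\kappa^2,0),\qquad \kappa^2=N_0^2+f_0^2,
$$

where $\kappa^2$ may have either sign.

Set $\sigma_*=u_0^t(\nu_*+\Delta)$, $\zeta=\sigma_*^2$ and $\epsilon_m=m^{-1/2}+|\nu-\nu_*|$. In both regimes $|\sigma_*|^2+\kappa^2\ge f_0^2$. Since $\zeta$ can be real only when it equals $-|\sigma_*|^2$, it never equals $0$ or $\kappa^2$. So $Q$ is bounded on $Z$, and

$$
Q=\frac{\operatorname{diag}(\zeta,\ \zeta-\kappa^2)}{\zeta(\zeta-\kappa^2)}+O(\epsilon_m),\qquad
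b^2(1+f\cdot Qf)=\beta_0^2\left[\frac{\zeta-N_0^2}{\zeta(\zeta-\kappa^2)}+O(\epsilon_m)\right]. \tag{15}
$$

Choose

$$
\chi_0(\Delta)=-i\,\zeta(\zeta-\kappa^2)\left(\sigma_*^{-1}+\lambda\right),
$$

with $\lambda=0$ in regime (I) and $\lambda=1$ in regime (II). For real $y$,

$$
\operatorname{Re}\frac{\chi_0\,(\zeta-y)}{\zeta(\zeta-\kappa^2)}=\operatorname{Im}\sigma_*\left(1+\frac{y}{|\sigma_*|^2}+2\lambda\operatorname{Re}\sigma_*\right). \tag{16}
$$

The three coefficients in (15) correspond to $y=0$, $\kappa^2$ and $N_0^2$. In regime (I), expression (16) is at least $c$ on $0\le\Delta\le 2L$ for all three. In regime (II), $\operatorname{Re}\sigma_*=u_0^t\Delta$ and $|\sigma_*|^2+N_0^2=(u^t_0\Delta)^2$. There (16) is at least $c$ for the first two values and at least $c\Delta$ for the third.

*Step 3: joining the regions.* Let $\theta(\Delta)$ increase smoothly from 0 for $\Delta\le L$ to 1 for $\Delta\ge2L$, and put $\chi=(1-\theta)\chi_0+i\theta$. Then

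$$
P(\Psi,\bar\chi\Psi)=\int\left[i\theta\,\mathcal P+(1-\theta)\chi_0\,\mathcal P+\bar\Psi\,\nabla\chi\cdot Q(D-bf)\Psi\right]d\mu .
$$

The real part of the first term is bounded below by (14). The last term is supported in $Z$, and its modulus is at most

$$
Cm^{1/2}|\Psi|\left(|D\Psi|+m|\Psi|\right)\le Cm^{-1/2}\left(|D\Psi|^2+m^2|\Psi|^2\right).
$$

In the second term, the mixed part of (10) equals $-bQf\cdot(\nabla|\Psi|^2+2A|\Psi|^2)$. The vector field $(1-\theta)\chi_0\,bQf$ is supported in $Z$, has size $O(m)$, and has gradient $O(m^{3/2})$. After integration by parts, the mixed part contributes at most $Cm^{3/2}\int_Z|\Psi|^2d\mu$. The coefficient $c_s^{-2}$ is bounded on $Z$, and (15) and (16) control the remaining parts. Altogether,

$$
\operatorname{Re}P(\Psi,\bar\chi\Psi)\ge c\int\frac{|D\Psi|^2+\beta^2\vartheta|\Psi|^2}{(1+\Delta)^3}d\mu-C\epsilon_m\int_Z\left(|D\Psi|^2+m^2|\Psi|^2\right)d\mu,
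$$

with $\vartheta=1$ in regime (I) and $\vartheta=\min(\Delta,1)$ in regime (II).

In regime (I) the error is absorbed, because $\epsilon_m\to0$. In regime (II), $\epsilon_m\le Cm^{-1/2}$. The gradient error is again absorbed, and the $|\Psi|^2$ error is absorbed wherever $\sqrt m\,\Delta$ exceeds a large constant. This gives (12) and (13). ∎

### C. Mode eigenfunctions and proof of Theorem 1

Inequality (12) shows that $P$ has no kernel in regime (I), which proves part (ii). For part (i) we work in regime (II) and write $P=P_m(\Lambda)$.

*Step 1: $P_m$ is Fredholm of index zero.* Fix a large $m$. Then $\Delta$ is bounded, so $\|\Psi\|_m$ controls $D\Psi$ and $\Psi/R$ in $L^2(d\mu)$. By (10),

$$
\int c_s^{-2}|\Psi|^2d\mu\le|P_m(\Psi,\Psi)|+C_m\|\Psi\|_m^2.
$$

Together with (13), this gives

$$
\|\Psi\|_{\mathcal V}\le C_m\left(\|P_m\Psi\|_{\mathcal V^*}+\|\Psi\|_{L^2(Z)}\right).
$$

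The restriction $\mathcal V\to L^2(Z)$ is compact by Rellich's theorem. Hence $P_m$ has a finite-dimensional kernel and closed range. Since $P_m(\Psi,\Phi)=P_m(\bar\Phi,\bar\Psi)$, the kernel and cokernel have the same dimension. Thus either $P_m(\Lambda)$ is invertible or there is a growing mode.

*Step 2: the limiting equation.* Set $X=m^{3/4}x$ and $\tau=(\Omega_1X_1^2+\Omega_2X_2^2)/2$. On bounded sets of $X$,

$$
\Delta=m^{-1/2}\tau+O(m^{-5/4}),\qquad d\mu=\mu_0\,m^{-3/2}\left[1+o(1)\right]d^2X,
$$

with a constant $\mu_0>0$. On each such set, for large $m$,

$$
\int\left[|\nabla_X\Psi|^2+(1+|X|^2)|\Psi|^2\right]d^2X\le C\|\Psi\|_m^2,
$$

where $C$ does not depend on the set.

Suppose that $\Lambda_m\to\Lambda$ and that $\|\Psi_m\|_m$ is bounded. A subsequence of $\Psi_m$ then converges, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, to an element $\Psi$ of

$$
\mathcal B=\{\Psi\in H^1(\mathbb R^2):|X|\Psi\in L^2\}.
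$$

Take a fixed test function $\Phi(X)\in C_c^\infty(\mathbb R^2)$. On its support,

$$
\sigma^2-N_0^2=2i(u_0^t)^2\gamma_0\,m^{-1/2}(\Lambda_m+\tau)+O(m^{-3/4}),
$$

and the background differs from its value at $x_0$ by $O(m^{-3/4})$. Therefore

$$
Q\to-\operatorname{diag}\left(f_0^{-2},|N_0|^{-2}\right),\qquad
\frac{b^2(1+f\cdot Qf)}{m^{3/2}}\to\frac{iK(\Lambda+\tau)}{f_0^2},\qquad K=\frac{2}{R_0^2\gamma_0}.
$$

The mixed terms in (9) equal $-bQf\cdot[\nabla(\Psi_m\bar\Phi)+2A\Psi_m\bar\Phi]$. On the support of $\Phi$ we have $|\nabla\Delta|\le Cm^{1/4}$, so $\nabla(bQf)=O(m^{5/4})$. After integration by parts these terms contribute $O(m^{-1/4})$. It follows that

$$
P_m(\Psi_m,\Phi)\to-\frac{\mu_0}{f_0^2}\big\langle(\mathcal L-iK\Lambda)\Psi,\Phi\big\rangle,\qquad
\mathcal L=-\partial_{X_1}^2-\frac{f_0^2}{|N_0|^2}\partial_{X_2}^2-iK\tau, \tag{17}
$$

where $\langle F,\Phi\rangle=\int F\bar\Phi\,d^2X$.

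The operator $\mathcal L$ is a complex harmonic oscillator, for which we use the following standard result [10,11]. For positive $\alpha_l$ and $\alpha_l'$, the operator $\sum_l(-\alpha_l\partial_{X_l}^2-i\alpha_l'X_l^2)$ with form domain $\mathcal B$ has compact resolvent. Its spectrum consists of the numbers $e^{-i\pi/4}\sum_l(2n_l+1)\sqrt{\alpha_l\alpha_l'}$, with integers $n_l\ge0$. Consequently $\mathcal L-iK\Lambda$ fails to be invertible exactly at the points

$$
\Lambda_n=-(1+i)\,\delta_n ,
$$

with $\delta_n$ given by (8).

*Step 3: convergence of the inverses.* Let $\Lambda_m\to\Lambda$, where $\Lambda$ is none of the $\Lambda_n$. Suppose that $P_m(\Lambda_m)\Psi_m=\langle F,\cdot\,\rangle$ for a fixed $F\in C_c^\infty(\mathbb R^2)$. We claim that $\|\Psi_m\|_m$ is bounded.

If it is not, pass to a subsequence and normalize so that $\|\Psi_m\|_m=1$. The source then tends to zero. By (13), the integral of $|\Psi_m|^2d^2X$ over a fixed ball stays bounded below. The limit $\Psi\in\mathcal B$ is therefore nonzero, and by (17) it solves $(\mathcal L-iK\Lambda)\Psi=0$. This is a contradiction.

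The same argument, applied to normalized elements of the kernel, shows that $P_m(\Lambda_m)$ is injective for large $m$. This proves the last sentence of part (i). By Step 1, $P_m(\Lambda_m)$ is then invertible. Equation (17) determines the limit of $\Psi_m$ uniquely. So, for $F,G\in C_c^\infty(\mathbb R^2)$,

$$
\big\langle P_m(\Lambda)^{-1}F,G\big\rangle\to-\frac{f_0^2}{\mu_0}\big\langle(\mathcal L-iK\Lambda)^{-1}F,G\big\rangle, \tag{18}
$$

uniformly on compact sets that avoid the points $\Lambda_n$.

*Step 4: existence.* Take a small circle around one of the $\Lambda_n$. The associated Riesz projection of $\mathcal L$ is nonzero. We can therefore choose $F$ and $G$ so that the right side of (18) has a nonzero integral around the circle.

Suppose that, for infinitely many $m$, there is no mode in the enclosed disc. For these $m$ the left side of (18) is holomorphic in the disc, and its integral vanishes. This contradicts (18). Hence the disc contains a mode for all large $m$. Since the radius is arbitrary, (7) follows. The frequencies are isolated by the analytic Fredholm theorem. ∎

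The argument of Step 3 also shows that the normalized modes converge locally, along subsequences, to nonzero eigenfunctions of $\mathcal L$. Near the ring they are polynomials times complex Gaussians, with meridional width proportional to $m^{-3/4}$.

### D. Convective instability of rotationally stabilized rings

Theorem 1 makes no assumption on the sign of $H$. We now check that its hypotheses are natural for a convective ring and compatible with the Solberg–Høiland criteria there.

The symmetry of $M$ is the relation $f\wedge s=a\wedge A$. Suppose that $f$ points outward. Differentiating the relation with respect to $x_2$ at $x_0$ gives

$$
u_0^tR_0f_0\,\Omega_2=A_1\,\partial_2a_2-a_1\,\partial_2A_2 . \tag{19}
$$

Let the pressure decrease outward and away from the equator, so that $a_1>0$ and $\partial_2a_2>0$. If the stratification is unstable radially ($A_1>0$) but not vertically ($\partial_2A_2\le0$), then $\Omega_2>0$ automatically.

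Next, let $e$ be the unit tangent to the isobars. By reflection symmetry, $f\cdot e=x_2\tilde f$ and $s\cdot e=x_2\tilde s$, with $\tilde f$ and $\tilde s$ smooth. Evaluating $H=f\otimes(f+s)-a\otimes A$ in the basis $(a/|a|,e)$ gives

$$
\operatorname{tr}H=f_0^2+N_0^2+O(|x|),\qquad
\det H=x_2^2\left\{\tilde f_0\left[\tilde s_0f_0^2+(\tilde f_0+\tilde s_0)N_0^2\right]+O(|x|)\right\}.
$$

With $e$ pointing upward, $\tilde s_0=-u_0^tR_0\Omega_2<0$. Suppose that $\tilde f_0<0$ as well. This is the case in the Newtonian limit, where $\tilde f_0=-2\Omega_0\,\partial_2a_2/a_1$. Then, throughout the interval

$$
-\frac{\tilde s_0}{\tilde f_0+\tilde s_0}\,f_0^2<N_0^2<0, \tag{20}
$$

both Solberg–Høiland criteria hold in a full neighborhood of the ring. Nevertheless the ring carries the growing modes (7).

### E. Corotation and the quadrupole frequencies

The next result holds for every $m\ge1$ and needs neither (R1) nor (R2). The velocity perturbation has components $\delta u=-i\sigma\xi$ and $\delta u_3=-i\sigma\xi_3-s\cdot\xi$. Define

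$$
E=\int\left[|\delta u|^2+|\delta u_3|^2+\frac{|\Psi|^2}{c_s^2}+2v\operatorname{Re}(\Psi\,\delta\bar u_3)\right]d\mu,
$$

$$
W=-\int\Big\{\operatorname{Re}\big[(\delta u_3+v\Psi)\,s\cdot\delta\bar u\big]+\operatorname{Re}\sigma\,\operatorname{Im}\big[(f\cdot\bar\xi)(s\cdot\xi)\big]\Big\}\frac{d\mu}{u^t}.
$$

Up to normalization, $E>0$ is the kinetic and acoustic energy of the mode. The quantity $W$ is linear in the shear, and measures the power drawn from the differential rotation and the accompanying baroclinicity. The ratio $\eta=W/(\gamma E)$ is the fraction of the growth supplied in this way. A mode driven by buoyancy alone has $\eta\le0$.

**Theorem 2.** *Let $B^2=\tfrac12(|a||A|+a\cdot A)$, which equals $\max(0,-N^2)$ wherever $a$ and $A$ are collinear.*

*(i) If a growing mode has $\eta<1$, then on a set of positive measure in the star*

$$
|\omega-m\Omega|\le\frac{B}{u^t\sqrt{1-\eta}}. \tag{21}
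$$

*(ii) Let $M_-\ge0$ be the negative part of the lowest eigenvalue of $M$. For any real $\omega_c$, put $d=\omega_c-m\Omega$. Every growing mode satisfies*

$$
|\omega-\omega_c|^2\le\sup\frac{d^2+|d||f|/u^t+M_-/(u^t)^2}{1-c_s^2v^2}. \tag{22}
$$

*Proof.* For a Lipschitz function $g$, take $\Phi=g\Psi$ in (5) and conjugate. Since $i(k-\bar k)=2vu^t\gamma$,

$$
\int g\left(\bar\xi\cdot D\Psi+ik\Psi\bar\xi_3\right)d\mu=\int\left[g\left(\frac{|\Psi|^2}{c_s^2}+2vu^t\gamma\,\Psi\bar\xi_3\right)-\Psi\,\bar\xi\cdot\nabla g\right]d\mu. \tag{23}
$$

(i) Write (3) and (4) in the form (A2) below. Multiply them by $\delta\bar u/u^t$ and $\delta\bar u_3/u^t$, add, integrate and take the real part. The Coriolis terms drop out. By (23) with $g=i(\bar\omega-m\Omega)$, the pressure terms give

$$
\int\left[\gamma\frac{|\Psi|^2}{c_s^2}+2\gamma v\operatorname{Re}(\Psi\,\delta\bar u_3)+\frac{v}{u^t}\operatorname{Re}(\Psi\,s\cdot\delta\bar u)\right]d\mu .
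$$

The buoyancy term has the integrand

$$
-\gamma\operatorname{Re}[(a\cdot\bar\xi)(A\cdot\xi)]+\frac{\operatorname{Re}\sigma}{u^t}\operatorname{Im}[(a\cdot\bar\xi)(A\cdot\xi)].
$$

Because $M$ is symmetric, the last imaginary part equals $\operatorname{Im}[(f\cdot\bar\xi)(s\cdot\xi)]$. Collecting terms,

$$
(1-\eta)E=\int\operatorname{Re}[(a\cdot\bar\xi)(A\cdot\xi)]\,d\mu\le\int B^2|\xi|^2d\mu .
$$

In particular $\xi\ne0$. Since $c_s|v|<1$, we also have $E\ge\int|\sigma|^2|\xi|^2d\mu$, and (21) follows.

(ii) Put $z=\omega-\omega_c$ and $\Xi=|\xi|^2+|\xi_3|^2$. Multiply (3) by $\bar z\bar\xi$ and (4) by $\bar z\bar\xi_3$, add, integrate, and use (23) with $g=\bar z$. The imaginary part, divided by $-\gamma$, is

$$
\int\Big[(u^t)^2(|z|^2-d^2)\Xi-2u^td\operatorname{Im}(\xi_3f\cdot\bar\xi)+\bar\xi\cdot M\xi+\frac{|\Psi|^2}{c_s^2}-2vu^t\operatorname{Im}(\bar z\Psi\bar\xi_3)\Big]d\mu=0 .
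$$

The second term is at least $-u^t|d||f|\Xi$, and the third is at least $-M_-\Xi$. The last two together are at least $-(c_svu^t)^2|z|^2\Xi$. If (22) failed, the integral would be positive. ∎

For $m=2$, consider a mode with $\eta\le0$, GW frequency $f_{\rm GW}$ and growth time $t_g$. By (21), somewhere in the buoyantly unstable region $B>0$,

$$
\left(2\pi f_{\rm GW}-2\Omega\right)^2+t_g^{-2}\le\left(B/u^t\right)^2 . \tag{24}
$$

When $B/u^t\ll\Omega$, convective emission is thus confined to a narrow band around twice the rotation frequencies of that region. This agrees qualitatively with the correlation between mode frequency and rotation noted in [5]. All the quantities in (24), as well as $\eta$, can be evaluated from a simulation, so the inequality tests the convective interpretation directly.

## IV. Conclusions

We have proved that, in the relativistic Cowling approximation, convection on the ring of fastest rotation produces discrete global growing modes, for any EOS. The link between an unstable Schwarzschild discriminant and modes rotating just below the maximum rate was inferred in [5] from four simulated models. At large $m$ it is now a theorem with a necessary and sufficient condition. The rotational stabilization emphasized in [6] does not protect this ring, as Eq. (20) shows. This does not conflict with the simulations of [6], whose remnants show no large-scale violation of the Schwarzschild criterion.

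Equation (7) gives a relation that is independent of the overtone numbers and of the shape of the rotation profile:

$$
(m\Omega_0-\operatorname{Re}\omega)+\operatorname{Im}\omega=\gamma_0+o(m^{-1/2}). \tag{25}
$$

Its right side is set by the thermal state of the ring (Appendix C). Moreover, quadratic terms formed from the modes $(m+2,n)$ and $(m,n)$ include one with azimuthal number 2 and real frequency $2\Omega_0+o(m^{-1/2})$. This is a possible source of narrow-band quadrupole radiation, but we have not determined its amplitude.

Several questions remain open. The proof gives no explicit value for the smallest unstable $m$, so it does not identify the $m=2$ modes of [4,5] as members of the family (7). It does not cover barotropic rotation laws, for which the maximum of $\Omega$ is degenerate. Metric perturbations, magnetic fields and dissipation have been neglected. Viscosity should damp the largest values of $m$, and it will be important to find which range survives in a real remnant.

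## Appendix A: Derivation of the perturbation equations

Let $e_I$, $I=1,2$, be an orthonormal meridional frame invariant under both symmetries, and let $e_3^\alpha=(\phi^\alpha+u_\phi u^\alpha)/R$. On perturbed scalars, $u\cdot\nabla=-i\sigma$ and $e_3\cdot\nabla=ik$.

Fix a point, and let $V=t+\Omega\phi$ be the Killing vector with $\Omega$ frozen at its value there. Killing's equation and $[V,\phi]=0$ give

$$
\nabla_I(V\cdot\phi)=2\phi^\beta\nabla_IV_\beta,\qquad \nabla_I(V\cdot V)=2V^\beta\nabla_IV_\beta .
$$

Since $j=-V\cdot\phi/V\cdot V$, it follows that $f_I=2u^te_3^\beta\nabla_IV_\beta$. The nonzero frame components of the spatial velocity gradient are then

$$
e_3\cdot\nabla_{e_I}u=\tfrac12f_I+s_I,\qquad e_I\cdot\nabla_{e_3}u=-\tfrac12f_I. \tag{A1}
$$

The equilibrium acceleration is $a=-d\ln u^t+j\,d\Omega$, so $da=dj\wedge d\Omega=f\wedge s$. On the other hand, $a=-dp/w$ and $dw/w=A-(1+c_s^{-2})a$, so $da=a\wedge A$. Hence $M$ is symmetric.

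With $\ell=-u_\phi/u_t=j/(1+\Omega j)$ one finds $f+s=u^tu_t^2\,\nabla\ell/R$. Therefore

$$
H=\frac{u^tu_t^2}{R}\,f\otimes\nabla\ell-a\otimes A,
$$

and $H\ge0$ is the stability condition in Eq. (42) of [6].

Let $q^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, and let $\hat\xi=\xi+\xi_3e_3$ be the full displacement. At fixed metric, Lagrangian perturbation theory [12] gives

$$
\delta u^\alpha=q^\alpha{}_\beta[u,\hat\xi]^\beta,\qquad
\delta p=-wc_s^2\,q^{\alpha\beta}\nabla_\alpha\hat\xi_\beta-\xi\cdot\nabla p,\qquad
\delta\varepsilon=\frac{\delta p}{c_s^2}-wA\cdot\xi .
$$

We have $q[u,e_I]=-s_Ie_3$ and $[u,e_3]=0$. The first relation therefore gives $\delta u=-i\sigma\xi$ and $\delta u_3=-i\sigma\xi_3-s\cdot\xi$. The second becomes

$$
\Psi/c_s^2=-w^{-1}\nabla_\alpha(w\hat\xi^\alpha)+A\cdot\xi,
$$

whose weak form is (5).

The projected Euler equation is $w\,q\,\delta a+(\delta\varepsilon+\delta p)a+q\nabla\delta p=0$. Here $q\,\delta a$ is the projected Lie derivative along $u$ of the velocity perturbation, plus $2\,\delta u^\beta\nabla_\beta u$. Using (A1), we obtain

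$$
\begin{aligned}
-i\sigma\,\delta u-f\,\delta u_3+D\Psi-a\,(A\cdot\xi)&=0,\\
-i\sigma\,\delta u_3+(f+s)\cdot\delta u+ik\Psi&=0.
\end{aligned} \tag{A2}
$$

Substituting for $\delta u$ and $\delta u_3$ gives (3) and (4).

## Appendix B: Notes on earlier analytical results

The idea that nonaxisymmetric convective motions can evade rotational stabilization goes back to the local Newtonian analysis of Cowling [13]. Short-wavelength methods for differentially rotating Newtonian stars were developed in [14]. In a shear flow such local disturbances are wound up [15], so a local growth rate does not by itself yield a normal mode.

Ring modes, with the scales $m^{-3/4}$ and $m^{-1/2}$ and a complex oscillator as the limiting problem, were found by Leibovich and Stewartson [16] for incompressible vortex columns with axial flow. Albritton and Ożański [17] constructed them rigorously. These are the closest precedents for Theorem 1. In that setting the problem is an ordinary differential equation and the instability is centrifugal. Here the driving is buoyancy, and the problem is nonseparable, compressible and relativistic, with a free surface. The estimate of Section III B is what handles these features.

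The reduction of the relativistic Cowling equations to one scalar is due to Ipser and Lindblom [18]. Inequality (22) is a relativistic form of Howard's semicircle theorem [19], with the center left free as in [20].

## Appendix C: Piecewise polytropes with a thermal component

The EOS of [5] adds a thermal pressure $(\Gamma_{\rm th}-1)\rho\epsilon_{\rm th}$ to a cold part. Here $\rho$ is the rest-mass density and $\epsilon_{\rm th}$ the specific thermal energy. The temperature and specific entropy are

$$
T=(\Gamma_{\rm th}-1)\epsilon_{\rm th},\qquad S=\ln\left(\epsilon_{\rm th}^{1/(\Gamma_{\rm th}-1)}/\rho\right)+\text{const}.
$$

With $h=w/\rho$,

$$
d\varepsilon=h\,d\rho+\rho T\,dS,\qquad dp=c_s^2h\,d\rho+(\Gamma_{\rm th}-1)\rho T\,dS .
$$

Inserting these into (1) gives

$$
N^2=\frac{(\Gamma_{\rm th}-1-c_s^2)\,T}{h\,c_s^2}\;a\cdot\nabla S. \tag{C1}
$$

Assume (R1) and (R2), with $T>0$ and the pressure decreasing outward at the ring. If $c_s^2<\Gamma_{\rm th}-1$ there, ring modes exist exactly when the radial entropy gradient is negative. If $c_s^2>\Gamma_{\rm th}-1$, the sign is reversed (compare the critical density found in [21]). Equations (6), (25) and (C1) relate the complex frequencies directly to the temperature, entropy gradient and thermal index on the ring.
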